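\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\KL}{\mathrm{KL}}

\title{Local group-lasso estimators and the optimal sample size\\
for log-linear model selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many observations are needed to select a hierarchical
log-linear model. Consider $K$ variables with at most $q$ levels each. Suppose
that no interaction involves more than $t$ variables, that the interactions
containing any one variable have total size at most $\gamma$, and that every
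generator of the model has size at least $\alpha\le\min(1,\gamma)$. For fixed
$t$ and $q$, the minimax sample size for exact recovery with probability
$1-\delta$ is, up to constant factors,
\[
e^{2t\gamma}\alpha^{-2}\log(K/\delta).
\]
The best earlier bound for this class was of order
$\gamma^2(1+\gamma)^2e^{4t\gamma}\alpha^{-4}\log(K/\delta)$. The optimal order
is attained by combining local group-lasso programs, with no irrepresentability,
eigenvalue or degree condition. For binary tables with growing $t$ and small
$\alpha$, we determine the minimax sample size up to a factor $(1+t\gamma)^2$.
Finally, for Ising models without external field, with degree at most $D$ and
couplings at most $\beta$, we show that the optimal exponent in the factor
$e^{c\beta D}$ is $c=4$.
\end{abstract}

\section{Introduction}

A hierarchical log-linear model describes the dependence among categorical
variables by listing the sets of variables that interact. When there are many
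variables, almost all cells of the contingency table are empty, and the list
cannot be found by classical goodness-of-fit testing. Two questions then arise:
how large must the sample be for the list to be recoverable, and does convex
optimization recover it from a sample of that size?

Nardi and Rinaldo \cite{NR} studied the multinomial likelihood with the
group-lasso penalty of Yuan and Lin \cite{YL}. Their main result, Theorem~4.2 in
\cite{NR}, gives conditions for model selection consistency. These include bounds
on the eigenvalues of the Fisher information, a moment condition and a strong
irrepresentability condition. With the recommended penalty weights they also
require
\begin{equation}\label{eq:NR}
N\gg d_{\mathcal H}\,\alpha^{-2}\log(I-1-d_{\mathcal H}),
\end{equation}
where $N$ is the sample size, $I$ the number of cells, $d_{\mathcal H}$ the
dimension of the true model and $\alpha$ the size of its weakest interaction.
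Later analyses of the support of penalized estimators \cite{RWL,LST,LSRC} retain
an irrepresentability condition.

A second line of work dispenses with such conditions. It includes Bresler
\cite{Br}, Vuffray et al.\ \cite{VMLC}, Hamilton, Koehler and Moitra \cite{HKM},
Klivans and Meka \cite{KM}, and Wu, Sanghavi and Dimakis \cite{WSD}. Since
\cite{KM}, the standard parameter has been the \emph{width} $\gamma$, the largest
total size of the interactions containing one variable. For $K$ variables with
boundedly many levels and interactions among at most $t$ variables, the best
general result we know is that of Vuffray, Misra and Lokhov \cite{VML}. It
requires
\begin{equation}\label{eq:VML}
N\gtrsim\gamma^2(1+\gamma)^2e^{4t\gamma}\alpha^{-4}\log(K/\delta)
\end{equation}
for error probability $\delta$, and it is still the benchmark in recent work
\cite{JSVLM}. For Ising models the dependence $\alpha^{-2}$ was known, at the
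price of a power of the maximal degree and a factor $e^{6\gamma}$
\cite{VMLC,LVMC}. The lower bounds of Santhanam and Wainwright \cite{SW} show that
some exponential dependence on $\gamma$ is necessary, but do not match these
upper bounds.

In this article we close the gap. For each fixed $t$ and each fixed bound on the
number of levels, we prove that
\begin{equation}\label{eq:main}
N\asymp e^{2t\gamma}\alpha^{-2}\log(K/\delta)
\end{equation}
observations are necessary and sufficient, with constants that do not depend on
$K$, $\gamma$, $\alpha$ or $\delta$. When the width is bounded, this removes the
factor $d_{\mathcal H}$ from \eqref{eq:NR} and replaces a logarithm of order $K$
by $\log K$. The main idea is to write a maximal interaction as an alternating sum
of Kullback--Leibler divergences. Each divergence is then estimated by the
\emph{optimal value} of a group-lasso program, which converges faster than the
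optimizer does.

Section~\ref{sec:models} describes the models and the identity just mentioned.
Section~\ref{sec:est} shows that the estimator of \cite{NR} has to be modified,
and defines ours. The results are stated in Section~\ref{sec:results}, and their
scope is discussed in Section~\ref{sec:concl}. All proofs are collected in
Section~\ref{sec:proofs}.

\subsection{Notation}

Let $\K=\{1,\dots,K\}$. The variable $X_k$ takes values in
$\I_k=\{1,\dots,I_k\}$, where $2\le I_k\le q$. For $S\subseteq\K$ we put
$\I_S=\prod_{k\in S}\I_k$, and $I=|\I_\K|$. Binary variables are coded by $\pm1$
when convenient. The symbol $\|\cdot\|$ always denotes the supremum norm of a
function, and $u_+=\max(u,0)$. We write $Pw$ for the expectation of $w(X)$ under
the true distribution.

\section{Log-linear models}\label{sec:models}

We observe $N$ independent copies of $X=(X_1,\dots,X_K)$, whose distribution
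$\pi$ is strictly positive. For nonempty $h\subseteq\K$, let $\U_h$ be the space
of functions of $x_h$ whose average over each coordinate $x_k$, $k\in h$, is
zero. Its dimension is $d_h=\prod_{k\in h}(I_k-1)$. There is a unique
decomposition \cite[Appendix B]{La}
\[
\log\pi=\text{constant}+\sum_{h\ne\varnothing}u_h,\qquad u_h\in\U_h .
\]
The hierarchical model $\Delta=\Delta(\pi)$ consists of the empty set and all
subsets of those $h$ for which $u_h\ne0$. Its nonempty maximal elements are its
\emph{generators}. In a binary table $u_h=\theta_h\prod_{k\in h}x_k$ and
$\|u_h\|=|\theta_h|$.

For $2\le t\le K$ and $0<\alpha\le\gamma$, let $\mathcal P(t,\gamma,\alpha)$ be
the class of distributions on $\I_\K$ that satisfy
\begin{itemize}
\item[] [C.1] (order) $u_h=0$ whenever $|h|>t$;
\item[] [C.2] (width) $\sum_{h\ni k}\|u_h\|\le\gamma$ for every $k\in\K$;
\item[] [C.3] (signal) $\|u_h\|\ge\alpha$ for every generator $h$.
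\end{itemize}
Interactions that are not generators may be arbitrarily small.

Call a set $S$ with $1\le|S|\le t$ \emph{exposed} if no proper superset of $S$
belongs to $\Delta$. An exposed set is either a generator or lies outside
$\Delta$, and a set that is not exposed lies in $\Delta$. Suppose that a rule
retains an exposed set exactly when it is a generator. Then the subsets of the
retained sets, together with $\varnothing$, form $\Delta$, whatever the rule does
on the other sets. So only exposed sets have to be analyzed.

\subsection{Interactions as alternating sums of divergences}

Fix $S$ with $1\le|S|\le t$. Write $X=(Y,Z)$ with $Y=X_S$, and fix a
\emph{baseline cell} $a\in\I_S$. Let $\E_a$ denote expectation given $Y=a$. For
$y\in\I_S$ put $\one_y=\one\{Y=y\}$ and
\[
f_y(z)=\log\frac{\pi(y,z)}{\pi(a,z)},\qquad \mu_y=\E_af_y(Z).
\]
Thus $\mu_y$ equals $\log(P\one_y/P\one_a)$ minus the Kullback--Leibler
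divergence between the laws of $Z$ given $Y=a$ and given $Y=y$. Let $\rho(y)$ be
the number of coordinates in which $y$ differs from $a$. For $B\subseteq S$, let
$y^B$ be the cell that agrees with $y$ on $B$ and with $a$ on $S\setminus B$.
Define
\begin{equation}\label{eq:contrast}
c_y=\sum_{B\subseteq S}(-1)^{|S\setminus B|}\mu_{y^B}.
\end{equation}
Finally, consider the group-lasso ball
\[
\F(R)=\Big\{\sum_hg_h(z_h):\ \sum_h\|g_h\|\le R\Big\}.
\]
Here $h$ ranges over the subsets of $\K\setminus S$ with $0\le|h|\le t-1$, and
$g_h$ is an arbitrary function of $z_h$.

\begin{lemma}\label{lem:id}
Assume {\rm[C.1]} and {\rm[C.2]}. Then $f_y\in\F(2\rho(y)\gamma)$. If $S$ is
exposed, then
\begin{equation}\label{eq:id}
\sum_{B\subseteq S}(-1)^{|S\setminus B|}f_{y^B}(z)=c_y
\qquad\text{for all $y$ and $z$}.
\end{equation}
In that case $\max_y|c_y|\ge2^{-t}\|u_S\|$, and all the $c_y$ vanish if $u_S=0$.
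\end{lemma}

\section{Local group-lasso estimators}\label{sec:est}

The estimator of \cite{NR} maximizes
$N^{-1}\ell(\theta)-\lambda\sum_h\lambda_h\|\theta_h\|_2$, where $\ell$ is the
log-likelihood of the saturated model. It reports the hierarchical model
generated by the nonzero blocks. Without a restriction such as irrepresentability,
it can fail even under mutual independence.

\begin{lemma}\label{lem:fail}
Let $X_1,X_2,X_3\in\{\pm1\}$ be independent with means $0.9$, $0.9$ and $0.5$,
and let $\lambda_h=\sqrt{d_h}=1$. For every choice of $\lambda\ge0$, even a
data-dependent one, the probability that the estimator of \cite{NR} selects the
true model has upper limit at most $1/2$ as $N\to\infty$.
\end{lemma}

We therefore replace the likelihood by local criteria. Split the sample into two
parts of size $n=\lfloor N/2\rfloor$, with empirical averages $P_n$ and $P_n'$.
Given $S$, take as baseline $a$ a most frequent value of $Y$ in the first part.
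Set $\widehat f_a=0$ and $\widehat\mu_a=0$.

\paragraph{Cells with $1\le\rho(y)\le t-1$.} Put
\begin{equation}\label{eq:first}
\widehat\mu_y=\min_{f\in\F(2t\gamma)}L_y(f),\qquad
L_y(f)=\frac{P_n\big[\one_ye^{-f}+\one_a(f-1)\big]}{P_n\one_a},
\end{equation}
and let $\widehat f_y$ be a minimizer. This criterion is the calibration loss of
Tan \cite{Tan}. Estimating a divergence by the optimal value of such a criterion
is an idea of Nguyen, Wainwright and Jordan \cite{NWJ}.

\paragraph{Cells with $\rho(y)=t$.} These may be the rarest cells, and our bound
for \eqref{eq:first} would lose a factor $(1+\gamma)^2$ in the sample size if
applied to them. Instead we use \eqref{eq:id}, according to which
\[
\bar f_y=-\sum_{B\subsetneq S}(-1)^{|S\setminus B|}\widehat f_{y^B}
\]
estimates $f_y$ up to an additive constant. To estimate that constant, put
$M=2^{t+4}t$ and, for $b\in\mathbb R$,
\begin{equation}\label{eq:second}
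\begin{split}
V_b&=\one_y\min\big\{e^{-\bar f_y-b},\,e^{2t\gamma+2}\big\},\\
G(b)&=\min_{g\in\F(M)}P_n'\big[V_b(1-g)_++\one_a(g+g^2-1)\big].
\end{split}
\end{equation}
The minimization is convex, and $G$ is nonincreasing. The factor $(1-g)_+$ can
discard observations whose weight $V_b$ is much too large. The radius $M$ needed
for this does not depend on $\gamma$. Set
\begin{equation}\label{eq:top}
\widehat b=\sup\{b:G(b)\ge0\},\qquad
\widehat\mu_y=\widehat b+\frac{P_n'[\one_a\bar f_y]}{P_n'\one_a},
\end{equation}
with $\widehat\mu_y=0$ if this is not a finite number. Table~\ref{tab:alg} gives
the whole procedure.

\begin{table}[ht]
\caption{Local group-lasso selection of a hierarchical model}\label{tab:alg}
\centering
\begin{tabular}{rp{0.8\textwidth}}
\hline
1.&For each $S$ with $1\le|S|\le t$, compute $\widehat\mu_y$, $y\in\I_S$, from
\eqref{eq:first} and \eqref{eq:top}.\\
2.&Compute $\widehat c_y$ by substituting $\widehat\mu$ for $\mu$ in
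\eqref{eq:contrast}.\\
3.&Retain $S$ if $\max_y|\widehat c_y|>2^{-t-1}\alpha$.\\
4.&Let $\widehat\Delta$ consist of $\varnothing$ and all subsets of retained sets.\\
\hline
\end{tabular}
\end{table}

\paragraph{A variant for growing order.} Alternating sums lose factors that are
exponential in $t$. When $t$ grows we use a simpler estimator. It is a block
version of the interaction screening estimator of \cite{VMLC,VML}, which treats
one variable at a time. Let
\[
\mathcal G_S=\{h:\ |h|\le t,\ h\cap S\ne\varnothing,\ h\not\supseteq S\}.
\]
With $P_N$ the average over the whole sample, minimize
\begin{equation}\label{eq:block}
P_N\exp\Big(-g_S-\sum_{h\in\mathcal G_S}g_h\Big)
\quad\text{subject to}\quad\|g_S\|\le R,\quad\sum_{h\in\mathcal G_S}\|g_h\|\le R,
\end{equation}
over $g_S\in\U_S$ and $g_h\in\U_h$. It is essential that the block $S$ has a
constraint of its own. Let $\widetilde u_S$ be the $S$-block of a minimizer.
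Retain $S$ if $\|\widetilde u_S\|>\alpha/2$, and form $\widetilde\Delta$ as in
step~4.

\subsection*{Computational considerations}

Neither procedure evaluates a normalizing constant. For fixed $t$ and $q$ there
are $O(K^t)$ sets $S$. Each of them requires convex programs in $O(K^{t-1})$
variables and, for \eqref{eq:top}, one-dimensional monotone searches. This is more
work than the algorithms of \cite{KM,VML} need; our aim is to minimize the sample
size.

\section{Asymptotic analysis}\label{sec:results}

All bounds below hold for finite samples, so they apply along any sequence of
tables and models. Throughout, $0<\delta\le1/4$. For a table of any given shape,
let $N^*$ be the least $N$ for which some estimator equals $\Delta(\pi)$ with
probability at least $1-\delta$ for every $\pi\in\mathcal P(t,\gamma,\alpha)$.

\subsection{Model selection consistency}

We first show that the quantities $\mu_y$ are estimated at the parametric rate.

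\begin{lemma}\label{lem:mu}
There are $c,C>0$, depending only on $t$ and $q$, with the following property.
Assume {\rm[C.1]} and {\rm[C.2]}, and suppose that
\[
\tau:=e^{t\gamma}\sqrt{\log(K/\delta)/n}\le c.
\]
Then, with probability at least $1-\delta$, we have
$|\widehat\mu_y-\mu_y|\le C\tau$ for all $S$ with $1\le|S|\le t$ and all
$y\in\I_S$.
\end{lemma}

This leads to the main result.

\begin{theorem}\label{thm:main}
For all $t,q\ge2$ there are $c,C>0$, depending only on $t$ and $q$, such that
\[
c\,\frac{e^{2t\gamma}}{\alpha^2}\log\frac K\delta\ \le\ N^*\ \le\
C\,\frac{e^{2t\gamma}}{\alpha^2}\log\frac K\delta
\]
for every $K\ge t$, every table with at most $q$ levels per variable, every
$\gamma>0$ and every $0<\alpha\le\min(1,\gamma)$. If $N$ is at least the
right-hand side, then the estimator of Table~\ref{tab:alg} satisfies
$\mathbb P(\widehat\Delta=\Delta)\ge1-\delta$ for every
$\pi\in\mathcal P(t,\gamma,\alpha)$.
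\end{theorem}

In a double-asymptotic setting like that of \cite{NR}, keep $t$ and $q$ fixed,
let $K\to\infty$, and let $N$, $\gamma$ and $\alpha$ vary with $K$. Taking
$\delta=1/K$ shows that $\widehat\Delta$ is uniformly consistent as soon as
$N\alpha^2e^{-2t\gamma}\ge2C\log K$. Taking $\delta=1/4$ shows that no estimator
is uniformly consistent if $N\alpha^2e^{-2t\gamma}\le c\log K$. For Ising models
of width $\gamma$ the optimal sample size is therefore of order
$e^{4\gamma}\alpha^{-2}\log K$, whereas \eqref{eq:VML} gives
$\gamma^2(1+\gamma)^2e^{8\gamma}\alpha^{-4}\log K$.

\subsection{Growing order and number of levels}

The next two results have absolute constants, so $t$ and $q$ may grow. Let $m$ be
the number of nonempty subsets of $\K$ with at most $t$ elements, and let
$d=\max_{|h|\le t}d_h$.

\begin{theorem}\label{thm:grow}
Let $\pi\in\mathcal P(t,\gamma,\alpha)$. Let $R$ satisfy
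$\sum_{h\cap S\ne\varnothing}\|u_h\|\le R$ whenever $|S|\le t$; the value
$R=t\gamma$ always does. Put
\[
\kappa=\min\{\cosh^t\gamma,\cosh R\},\qquad A=\frac{d(1+R)}\alpha,\qquad
\Lambda=d+\log\frac m\delta .
\]
There is an absolute constant $C$ such that
$\mathbb P(\widetilde\Delta=\Delta)\ge1-\delta$ whenever
$N\ge C(\kappa^2A^2+\kappa e^RA)\Lambda$.
\end{theorem}

For example, take a binary table in which all $I-1$ interactions are candidates,
as in \cite{NR}. If $\sum_h|\theta_h|\le R$ and $\alpha\le1$, then
$C(1+R)^2e^{2R}\alpha^{-2}\log(I/\delta)$ observations suffice, whatever the
dimension of the true model.

\begin{theorem}\label{thm:lower}
For every table, every $2\le t\le K$ and every $0<\alpha\le\gamma$,
\[
N^*\ge\frac12\,e^{-5t2^t\alpha}\,\frac{\cosh^{2t}\gamma}{\alpha^2}\,
\log\Big\{\binom Kt\Big/\delta\Big\}.
\]
\end{theorem}

Consider binary tables with $2\le t\le K/2$ and
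$\alpha\le\min\{\gamma,1/(t2^t)\}$. We have $e^{t\gamma}\le2^t\cosh^t\gamma$ and
$\log m\le t\log(eK/t)\le3\log\binom Kt$. Hence the two theorems give, with
absolute constants,
\begin{equation}\label{eq:sandwich}
c\ \le\ \frac{\alpha^2N^*}{\cosh^{2t}\gamma\,\log\{\binom Kt/\delta\}}
\ \le\ C(1+t\gamma)^2 .
\end{equation}

\subsection{Ising models of bounded degree}

The proof of Theorem~\ref{thm:lower} uses strong main effects. For $t=2$ the same
exponent appears without them. Consider the distributions
$\pi(x)\propto\exp(\sum_{j<k}\theta_{jk}x_jx_k)$ on $\{\pm1\}^K$ whose graph has
degree at most $D$ and whose nonzero couplings satisfy
$\alpha\le|\theta_{jk}|\le\beta$. Let $N^*_{\rm Ising}$ be the minimax sample size
for recovering the graph. The bounds of \cite{SW}, as recorded in
\cite[Section 2.1]{VMLC}, leave its exponential factor between $e^{\beta D}$ and
$e^{4\beta D}$. The upper one comes with a factor $\alpha^{-4}$ and uses
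exhaustive search.

\begin{theorem}\label{thm:ising}
There are absolute constants $c,C>0$ such that, for $3\le D<K$ and
$0<\alpha\le\min(1,\beta/2)$,
\[
c\,\frac{e^{4\beta D-6\beta}}{\alpha^2}\log\frac{\lfloor K/(D+1)\rfloor}\delta
\ \le\ N^*_{\rm Ising}\ \le\ C\,\frac{e^{4\beta D}}{\alpha^2}\log\frac K\delta .
\]
\end{theorem}

Thus the constant $4$ in the exponent cannot be lowered. If $\beta$ is bounded
and $K\ge D^2$, the two bounds agree up to a constant factor. The lower bound
persists when the couplings attached to each candidate graph are known.

\section{Conclusions}\label{sec:concl}

We have found the minimax sample size for selecting a hierarchical log-linear
model of bounded order, simultaneously in the number of variables, the width, the
signal strength and the confidence level.

The improvement over \eqref{eq:VML} has a simple source. Over a group-lasso ball
the excess risk is of order $\sqrt{\log K/N}$. The analyses in \cite{KM,WSD,VML}
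bound the \emph{squared} error of a coefficient by this quantity, which leads to
$\alpha^{-4}$. In our estimators the nuisance error enters only to second order,
so the error itself has the size of the excess risk. This principle is familiar
from doubly robust estimation of odds ratios \cite{TRR} and from its
high-dimensional versions under sparsity conditions \cite{SRR,GT}. The
contribution here is to carry it out for interactions of every order under a
width bound alone, and with the exact dependence on the width.

Our assumptions differ in kind from those of \cite{NR}, and neither set implies
the other. We replace the conditions on the Fisher information by a bound on the
width, whose exact cost is given by Theorem~\ref{thm:main}. We also change the
estimator, for the reason given in Lemma~\ref{lem:fail}. Like the procedures in
\cite{KM,VML}, ours take $t$, $\gamma$ and $\alpha$ as inputs.

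We do not know whether the factor $(1+t\gamma)^2$ in \eqref{eq:sandwich} can be
removed uniformly in $t$. We also have not determined the optimal dependence on a
growing number of levels, or on $\alpha$ when $\alpha>1$.

\section{Proofs}\label{sec:proofs}

We use Bernstein's inequality in the following form. If $\|w\|\le w_0$ and
$Pw^2\le v_0$, then, with probability at least $1-2e^{-x}$,
\begin{equation}\label{eq:bern}
|(P_n-P)w|\le\sqrt{2v_0x/n}+2w_0x/n .
\end{equation}
We also put $\phi(u)=e^{-u}-1+u$ and use, as in \cite{VMLC}, the inequality
\begin{equation}\label{eq:phi}
\phi(u)\ge\frac{u^2}{2+|u|}.
\end{equation}
For $u\le0$ it follows from $\phi(u)\ge u^2/2$. For $u\ge0$ it is equivalent to
$(2+u)e^{-u}+u-2\ge0$, and this function is increasing and vanishes at $0$.

\begin{proof}[Proof of Lemma \ref{lem:id}]
We have $f_y(z)=\sum_h\{u_h(y,z)-u_h(a,z)\}$. Only the sets $h$ that contain a
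coordinate where $y$ and $a$ differ contribute. Each such term depends on at most
$t-1$ coordinates of $z$ and has norm at most $2\|u_h\|$. By [C.2] these norms add
up to at most $2\rho(y)\gamma$.

The operator $\Gamma w(y,z)=\sum_{B\subseteq S}(-1)^{|S\setminus B|}w(y^B,z)$
annihilates every function that is free of some coordinate $y_k$, $k\in S$. The
left side of \eqref{eq:id} is $\Gamma\log\pi$, and for exposed $S$ this equals
$\Gamma u_S$. It does not depend on $z$, and applying $\E_a$ shows that it equals
$c_y$. In particular $c_y=0$ if $u_S=0$.

The difference $\Gamma u_S-u_S$ is a sum of functions each of which is free of
some $y_k$. Hence centering $\Gamma u_S$ successively in every coordinate of $S$
returns $u_S$. Each centering at most doubles the supremum norm, so
$\|u_S\|\le2^t\max_y|c_y|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fail}]
With probability tending to one, the sample means satisfy $\bar x_k>0$ and
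$\bar x_1+\bar x_2-\bar x_3>1$. Suppose in addition that the true model is
selected. The fitted distribution is then a product with nonzero means $m_k$, and
the optimality conditions give
\[
\bar x_k-m_k=\lambda\operatorname{sign}(m_k),\qquad
P_N[X_1X_2]-m_1m_2\le\lambda .
\]
The first condition forces $m_k=\bar x_k-\lambda>0$, so $\lambda<\bar x_3$. The
second then gives
\[
P_N[X_1X_2]-\bar x_1\bar x_2\le-\lambda(\bar x_1+\bar x_2-\lambda-1)\le0 .
\]
By the central limit theorem, the sample covariance of $X_1$ and $X_2$ is
nonpositive with probability tending to $1/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mu}]
Here $C$ denotes constants depending only on $t$ and $q$, and $c\le1$ is chosen
last. Let $\mathcal A$ be the set of $\{\pm1\}$-valued functions of $z$ that
depend on at most $t-1$ coordinates. Then $1\in\mathcal A$,
$|\mathcal A|\le CK^{t-1}$, and $\F(R)$ is $R$ times the convex hull of
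$\mathcal A$. Put $p=P\one_a$ and $W_y=\one_ye^{-f_y(Z)}$. By the definition of
$f_y$,
\begin{equation}\label{eq:change}
P[W_y\,g(Z)]=P[\one_a\,g(Z)]=p\,\E_ag\qquad\text{for every function }g .
\end{equation}

\emph{Step 1: the first part of the sample.} By Lemma~\ref{lem:id} and
\eqref{eq:change}, both $\|W_y\|$ and $PW_y^2$ are at most $e^{2\rho(y)\gamma}$.
Apply \eqref{eq:bern} to $W_y\zeta\zeta'$, for all $S$, all possible baselines
$a$, all $y$ with $\rho(y)\le t-1$, and all $\zeta,\zeta'\in\mathcal A$. There are
at most $CK^{3t}$ such functions. By a union bound and bilinearity, with
probability at least $1-\delta/2$,
\begin{equation}\label{eq:event}
|(P_n-P)(W_y\,g\,g')|\le CRR'e^{-\gamma}\tau
\qquad\text{for all }g\in\F(R),\ g'\in\F(R'),
\end{equation}
for all $R,R'$ and all these $S,a,y$. This includes $W_a=\one_a$ and constant $g$
or $g'$. We work on this event. The selected baseline has $P_n\one_a\ge q^{-t}$,
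so $p\ge q^{-t}/2$ if $c$ is small.

\emph{Step 2: cells with $1\le\rho(y)\le t-1$.} The function $f_y$ is feasible in
\eqref{eq:first}. Put $r=\widehat f_y-f_y\in\F(4t\gamma)$. Then
\[
0\ge(P_n\one_a)\{L_y(\widehat f_y)-L_y(f_y)\}
=P_n[W_y\phi(r)]+P_n[(\one_a-W_y)r].
\]
The first term on the right is nonnegative. By \eqref{eq:change} and
\eqref{eq:event}, the second has modulus at most $C\gamma e^{-\gamma}\tau$. Hence
\begin{equation}\label{eq:basic}
|\widehat\mu_y-L_y(f_y)|\le C\gamma e^{-\gamma}\tau,\qquad
P_n[W_y\phi(r)]\le C\gamma e^{-\gamma}\tau .
\end{equation}
Next,
\[
L_y(f_y)-\mu_y=\frac{P_n[W_y-\one_a+\one_a(f_y-\mu_y)]}{P_n\one_a},
\]
and the function in the numerator has mean zero. So \eqref{eq:event} and
\eqref{eq:basic} give
\[
|\widehat\mu_y-\mu_y|\le C(1+\gamma)e^{-\gamma}\tau\le C\tau .
\]
By \eqref{eq:phi}, $P_n[W_yr^2]\le(2+4t\gamma)P_n[W_y\phi(r)]$. Using
\eqref{eq:basic}, then \eqref{eq:event} with $g=g'=r$, and then
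\eqref{eq:change}, we also obtain
\begin{equation}\label{eq:L2}
\E_a(\widehat f_y-f_y)^2\le C(1+\gamma)^2e^{-\gamma}\tau\le Ce^{-\gamma/2}\tau .
\end{equation}

\emph{Step 3: cells with $\rho(y)=t$.} Condition on the first part of the sample,
so that $a$ and $\bar f_y$ are fixed. Since $|S|=t$, the set $S$ is exposed, and
\eqref{eq:id} gives
\[
f_y-\bar f_y=c_y+\sum_{B\subsetneq S}(-1)^{|S\setminus B|}
(\widehat f_{y^B}-f_{y^B}).
\]
Put $b_0=\E_a(f_y-\bar f_y)$, and now let $r=f_y-\bar f_y-b_0$. The sum in the
last display belongs to $\F(2^{t+2}t\gamma)$, and $r$ is that sum minus its mean.
With \eqref{eq:L2}, this shows that
\begin{equation}\label{eq:r}
\E_ar=0,\qquad\E_ar^2\le Ce^{-\gamma/2}\tau,\qquad r\in\F(2^{t+3}t\gamma).
\end{equation}
Moreover $\mu_y=b_0+\E_a\bar f_y$ and
$V_b=\min\{W_ye^{r+b_0-b},e^{2t\gamma+2}\}$.

Fix a nonrandom $\eta\in(0,1/2]$. We show that, with conditional probability at
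least $1-\delta/2$, simultaneously for all $S$ and $y$,
\begin{equation}\label{eq:G}
G(b_0+\eta)\le-p\eta/2+C\tau,\qquad G(b_0-\eta)\ge p\eta/2-C\tau,
\end{equation}
where $C$ does not depend on $\eta$. The argument applies \eqref{eq:bern} for
$P_n'$ to at most $CK^{3t}$ fixed functions, each time with $x=C\log(K/\delta)$.
Applied to $\one_a\zeta\zeta'$, it gives
\begin{equation}\label{eq:event2}
|(P_n'-P)(\one_a\,g\,g')|\le CRR'e^{-t\gamma}\tau
\qquad\text{for all }g\in\F(R),\ g'\in\F(R').
\end{equation}

\emph{Step 4: the first inequality in \eqref{eq:G}.} Let $\sigma=1+\gamma/2$ and
$g^*=r/\sigma$. By \eqref{eq:r}, $g^*\in\F(M)$. For every real $u$,
\begin{equation}\label{eq:hinge}
e^u(1-u/\sigma)_+\le1+(1-1/\sigma)u+e^\sigma u^2/2 .
\end{equation}
This is clear for $u>\sigma$. For $u\le\sigma$ it follows from Taylor's formula,
since the second derivative $e^u(\sigma-u-2)/\sigma$ is at most $e^\sigma$ there.
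As $e^\sigma e^{-\gamma/2}=e$, relations \eqref{eq:change}, \eqref{eq:r} and
\eqref{eq:hinge} yield
\[
P[V_{b_0+\eta}(1-g^*)_+]\le pe^{-\eta}\,\E_a[e^r(1-r/\sigma)_+]
\le pe^{-\eta}+C\tau .
\]
The function $V_{b_0+\eta}(1-g^*)_+$ lies between $0$ and $Ce^{2t\gamma}$ and has
mean at most $C$. Its second moment is therefore at most $Ce^{2t\gamma}$, and by
\eqref{eq:bern} its $P_n'$-average is within $C\tau$ of its mean. By \eqref{eq:r}
and \eqref{eq:event2},
\[
P_n'[\one_a(g^*+g^{*2}-1)]\le-p+C\tau .
\]
Taking $g=g^*$ in \eqref{eq:second} gives
$G(b_0+\eta)\le p(e^{-\eta}-1)+C\tau\le-p\eta/2+C\tau$.

\emph{Step 5: the second inequality in \eqref{eq:G}.} Put
$\omega=e^\eta\min(e^r,e)$. Since $W_y\le e^{2t\gamma}$, we have
$0\le W_y\omega\le V_{b_0-\eta}$. Hence, for every $g\in\F(M)$, the function
averaged in \eqref{eq:second} at $b=b_0-\eta$ is at least
\[
\Psi_g=W_y\omega(1-g)+\one_a(g+g^2-1).
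\]
We have $W_y\omega\le e^{2t\gamma+2}$ and $P[W_y\omega]\le e^2$. Applying
\eqref{eq:bern} to $W_y\omega\zeta$ for $\zeta\in\mathcal A$, and using
\eqref{eq:event2}, we get $|(P_n'-P)\Psi_g|\le C\tau$ uniformly over $g\in\F(M)$.
By \eqref{eq:change} and completing the square,
\[
P\Psi_g=p\,\E_a[\omega-1-(\omega-1)g+g^2]
\ge p\,\E_a[\omega-1-(\omega-1)^2/4].
\]
For all real $u$ we have $\min(e^u,e)\ge1+u-u^2$ and $|\min(e^u,e)-1|\le e|u|$.
So \eqref{eq:r} gives
\[
\E_a\omega\ge e^\eta-C\tau,\qquad\E_a(\omega-1)^2\le2(e^\eta-1)^2+C\tau .
\]
Since $\eta\le e^\eta-1\le1$, it follows that $P\Psi_g\ge p\eta/2-C\tau$. This
proves \eqref{eq:G}.

\emph{Step 6: conclusion.} Take $\eta=C_1\tau$, with $C_1=C_1(t,q)$ so large that
\eqref{eq:G} and $p\ge q^{-t}/2$ imply $G(b_0+\eta)<0<G(b_0-\eta)$. Then choose
$c\le1/(2C_1)$, so that $\eta\le1/2$. As $G$ is nonincreasing,
$|\widehat b-b_0|\le C_1\tau$. Finally $\bar f_y\in\F(C\gamma)$, so for small $c$
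inequality \eqref{eq:event2} gives $P_n'\one_a\ge p/2$ and
\[
\Big|\frac{P_n'[\one_a\bar f_y]}{P_n'\one_a}-\E_a\bar f_y\Big|
\le C\gamma e^{-t\gamma}\tau\le C\tau .
\]
Thus $|\widehat\mu_y-\mu_y|\le C\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the constant in the upper bound is large enough, then $\tau/\alpha$ is as small
as we please. Since $\alpha\le1$, Lemma~\ref{lem:mu} applies. It shows that, with
probability at least $1-\delta$, we have $|\widehat c_y-c_y|<2^{-t-1}\alpha$ for
all $S$ and $y$. By Lemma~\ref{lem:id} and [C.3], an exposed set is then retained
exactly when it is a generator. Hence $\widehat\Delta=\Delta$.

The lower bound follows from Theorem~\ref{thm:lower}, proved below. Indeed
$\alpha\le1$ and $\cosh\gamma\ge e^\gamma/2$, while $\binom Kt\ge K/t$ and
$\delta\le1/4$ imply $\log(K/\delta)\le(1+\log t)\log\{\binom Kt/\delta\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grow}]
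Here $C$ denotes absolute constants. Fix an exposed set $S$ and put
\[
H=\sum_{h\cap S\ne\varnothing}u_h=u_S+\sum_{h\in\mathcal G_S}u_h,\qquad
W=e^{-H},\qquad s=PW .
\]
The true interactions are feasible in \eqref{eq:block}. The probability
distribution $\nu=\pi W/s$ does not depend on $y$. So under $\nu$ the vector $Y$
is uniform and independent of $Z$. Consequently
\begin{equation}\label{eq:orth}
\begin{aligned}
P[Wg]&=0&&\text{if }g\in\U_h,\ h\cap S\ne\varnothing,\\
P[Wvg]&=0&&\text{if }v\in\U_S,\ g\in\U_h,\ h\in\mathcal G_S .
\end{aligned}
\end{equation}
For the second identity, average over a coordinate in $S\setminus h$.

We claim that $\E_\nu e^{\pm H}\le\kappa$. By convexity, a centered random
variable $T$ with $|T|\le b$ satisfies $\E e^T\le\cosh b$. This gives the bound
$\cosh R$ at once. For the other bound, list $S$ as $k_1,k_2,\dots$ and write
$H=\sum_jH_j$, where $H_j$ collects the $u_h$ with $k_j\in h$ and
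$k_1,\dots,k_{j-1}\notin h$. Then $H_j$ is centered in $y_{k_j}$, is free of the
earlier coordinates, and has norm at most $\gamma$. Averaging over
$y_{k_1},y_{k_2},\dots$ in this order gives the bound $\cosh^{|S|}\gamma$. This
proves the claim. It follows that
\[
1/s=\E_\nu e^H\le\kappa,\qquad PW^2=s\,\E_\nu e^{-H}\le s^2\kappa^2,\qquad
\|W\|\le e^R\le s\kappa e^R .
\]

The unit ball of a normed space of dimension at most $d$ has a $1/4$-net with at
most $9^d$ points. The norm of a bilinear form is at most twice its maximum
modulus on a product of two such nets. Therefore \eqref{eq:bern} and a union bound
show that, with probability at least $1-\delta$,
\begin{equation}\label{eq:event3}
|(P_N-P)(Wvg)|\le s\xi\|v\|\|g\|,\qquad
\xi=C\kappa\Big(\sqrt{\frac\Lambda N}+\frac{e^R\Lambda}N\Big).
\end{equation}
This holds simultaneously for all exposed $S$, all $v$ that are constant or in
$\U_S$, and all $g$ that are constant or in some $\U_h$ with $|h|\le t$.

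Let $r=r_S+\sum_{h\in\mathcal G_S}r_h$ be the fitted function in \eqref{eq:block}
minus $H$, so that $r_S=\widetilde u_S-u_S$. The norms of its blocks add up to at
most $4R$. Optimality gives $P_N[We^{-r}]\le P_NW$. By \eqref{eq:orth} and
\eqref{eq:event3}, this implies
\[
P_N[W\phi(r)]\le P_N[Wr]\le4Rs\xi .
\]
Because the block $S$ is constrained separately, we may move $\widetilde u_S$
towards $u_S$ while keeping the other blocks fixed. The derivative of the
criterion in this direction is nonnegative, so
\begin{align*}
0\le P_N[Wr_Se^{-r}]&=P_N[Wr_S]-P_N[Wr_Sr]+P_N[Wr_S\phi(r)]\\
&\le-s\,\E_\nu r_S^2+(1+8R)s\xi\|r_S\| .
\end{align*}
The sum of squares of a $\nu$-orthonormal basis of $\U_S$ is invariant under
permutations of the levels, and hence equals $d_S$ at every cell. By the
Cauchy--Schwarz inequality, $\|r_S\|^2\le d\,\E_\nu r_S^2$. We conclude that
\[
\|\widetilde u_S-u_S\|\le d(1+8R)\xi .
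\]
Under the stated condition on $N$ this is less than $\alpha/2$. So an exposed set
is retained exactly when it is a generator.
\end{proof}

Both lower bounds use the following standard testing argument.

\begin{lemma}\label{lem:test}
Let $\pi_j\propto\pi_0e^{v_j}$ for $1\le j\le J$, where $\|v_j\|\le b$ and
$\E_{\pi_0}v_j^2\le\epsilon$. Suppose that
$\Delta(\pi_0),\dots,\Delta(\pi_J)$ are distinct, and that some estimator based on
$N$ observations is correct with probability at least $1-\delta$ under each of
$\pi_0,\dots,\pi_J$. Then $N\ge e^{-2b}\log(J/\delta)/(2\epsilon)$.
\end{lemma}

\begin{proof}
Let $\psi(u)=\log\E_{\pi_0}e^{uv_j}$. For $0\le u\le1$, the number $\psi''(u)$ is
the variance of $v_j$ under a law whose density with respect to $\pi_0$ is at most
$e^{2b}$. Hence
\[
\KL(\pi_j\,\|\,\pi_0)=\psi'(1)-\psi(1)=\int_0^1u\psi''(u)\,du\le e^{2b}\epsilon/2 .
\]
Let $E_j$ be the event that the estimator returns $\Delta(\pi_j)$. These events
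are disjoint, so for some $j\ge1$ the event $E_j$ has probability at most
$\delta/J$ under $\pi_0$. It has probability at least $3/4$ under $\pi_j$. By the
data processing inequality,
\[
N\,\KL(\pi_j\,\|\,\pi_0)\ge\tfrac34\log(J/\delta)-\log2\ge\tfrac14\log(J/\delta),
\]
since $J/\delta\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\gamma'=\gamma-2^t\alpha$ if this number is at least $\alpha$, and let
$\gamma'=0$ otherwise. In both cases $0\le\gamma-\gamma'\le2^{t+1}\alpha$. Let
$\pi_0$ be the product distribution with main effects
$\gamma'(\one\{x_k=1\}-\one\{x_k=2\})$. The probability
\[
p_k=\pi_0(X_k=2)=\frac{e^{-\gamma'}}{2\cosh\gamma'+I_k-2}
\]
satisfies $p_k\le1/I_k$ and $p_k(1-p_k)\le1/(4\cosh^2\gamma')$. For each $S$ with
$|S|=t$, put
\[
v_S(x)=\alpha\prod_{k\in S}\frac{\one\{x_k=2\}-p_k}{1-1/I_k},\qquad
\pi_S\propto\pi_0e^{v_S}.
\]
The $k$th factor is the sum of an element of $\U_{\{k\}}$ of norm one and a
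constant in $[0,1]$. The constant is zero when $\gamma'=0$. Hence the
$\U_S$-component of $v_S$ has norm $\alpha$, and the norms of all its components
add up to at most $2^t\alpha$. When $\gamma'=0$, the $\U_S$-component is the only
one.

Thus $\pi_S$ has width at most $\gamma$ in both cases. Its generators are $S$ and,
if $\gamma'>0$, the singletons outside $S$, whose effects have norm
$\gamma'\ge\alpha$. So $\pi_0$ and the $\binom Kt$ distributions $\pi_S$ belong to
$\mathcal P(t,\gamma,\alpha)$ and have distinct models. By independence,
$\E_{\pi_0}v_S^2\le\alpha^2/\cosh^{2t}\gamma'$. Apply Lemma~\ref{lem:test} with
$b=2^t\alpha$. The result follows from
$\cosh\gamma'\ge e^{-2^{t+1}\alpha}\cosh\gamma$ and $2^{t+1}(2t+1)\le5t2^t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ising}]
The class is contained in $\mathcal P(2,\beta D,\alpha)$, so the upper bound
follows from Theorem~\ref{thm:main}.

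For the lower bound we start, as in \cite{SW}, from cliques with one edge removed.
We restore the edge in such a way that the energy changes only when at least two
spins disagree with the majority. Take $J=\lfloor K/(D+1)\rfloor$ disjoint groups
of $D+1$ vertices, and label four vertices of each group $1,2,3,4$. Under $\pi_0$
all couplings within a group equal $\beta$, except that $\theta_{12}=0$ and
$\theta_{34}=\beta-\alpha$. All other couplings vanish. Let
$\pi_j\propto\pi_0e^{v_j}$, where
\[
v_j=\alpha(x_1-x_3)(x_2-x_4)
\]
is evaluated in the $j$th group. In that group $\pi_j$ has $\theta_{12}=\alpha$,
$\theta_{14}=\theta_{23}=\beta-\alpha$ and $\theta_{34}=\beta$. So
$\pi_0,\dots,\pi_J$ belong to the class and have distinct graphs. Also
$\|v_j\|\le4$ and $\E_{\pi_0}v_j^2=16\alpha^2\pi_0(E)$, where
$E=\{x_1\ne x_3,\ x_2\ne x_4\}$.

It remains to bound $\pi_0(E)$. Let $T$ be the sum of the other $l=D-3$ spins of
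the group, and let $Q$ be the law on these spins proportional to
$e^{\beta T^2/2}$. The law of the group under $\pi_0$ is proportional to
\[
\exp\{\beta(x_1+x_2+x_3+x_4+T)^2/2-\beta x_1x_2-\alpha x_3x_4\}.
\]
The event $E$ consists of four values of $(x_1,\dots,x_4)$, each with sum zero.
Comparing them with the two constant values and using Jensen's inequality, we get
\[
\pi_0(E)\le\frac{4e^{\beta+\alpha}}{e^{7\beta-\alpha}\,\E_Q[2\cosh(4\beta T)]}
\le4\exp\{2\alpha-6\beta-4\beta\,\E_Q|T|\}.
\]
The logarithm of the normalizing constant of $Q$ is at least $\beta l^2/2$. It
also equals $\beta\E_QT^2/2$ plus the entropy of $Q$, which is at most $l\log2$.
Since $T^2\le l|T|$, this gives $\beta\E_Q|T|\ge\beta l-2\log2$, an inequality
that is trivial when $l=0$. Therefore
\[
\pi_0(E)\le2^{10}e^{2\alpha}e^{6\beta-4\beta D},
\]
and Lemma~\ref{lem:test} completes the proof.
\end{proof}

\end{document}
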